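\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}

\begin{document}
\title[$W^{2,p}$ regularity by the heat flow]
{Interior $W^{2,p}$ regularity for the sigma-$2$ equation by the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lyu's interior $W^{2,1}$ and $W^{2,p}$ theorems
for the $\sigma_2$ equation. Both follow from one estimate: if the density
lies between $\lambda>0$ and $\Lambda$, then the solution is in
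$W^{2,p}_{\mathrm{loc}}$ whenever $(1-p^{-2})\Lambda<\lambda$.
The proof compares the solution with its own heat flow. It uses no
auxiliary nonlinear equation, no Pogorelov estimate, and no regularity
theorem for constant density.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the integrability of second derivatives of solutions to
\begin{equation}\label{equation}
\sigma_2(D^2u)=f\quad\text{in a domain }\Omega\subset\R^n,\qquad n\geq2.
\end{equation}
For symmetric matrices we write $A:B=\tr(AB)$, $|A|^2=A:A$, and
\[
\sigma_2(A)=\tfrac12\bigl((\tr A)^2-|A|^2\bigr),\qquad
\Gamma_2=\{A:\tr A>0,\ \sigma_2(A)>0\}.
\]
Smooth functions with Hessian in $\Gamma_2$ are called admissible.
A continuous function is $2$-convex if each $C^2$ function that touches it
from above has Hessian in $\overline\Gamma_2$ at the touching point.
Such a function $u$ carries a Hessian measure $\mu_2[u]$, constructed by
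Trudinger and Wang~\cite{TW1,TW2}, which is $\sigma_2(D^2u)\,dx$ in the
smooth case. Our standing hypothesis is
\begin{equation}\label{hypothesis}
\begin{gathered}
u\in C^0(\Omega)\text{ is $2$-convex},\qquad \mu_2[u]=f\,dx,\\
0<\lambda\leq f\leq\Lambda<\infty\quad\text{almost everywhere}.
\end{gathered}
\end{equation}
We give a new proof of the following two theorems of Lyu~\cite{L1}.

\begin{theorem}\label{thm-w21}
If \eqref{hypothesis} holds, then $u\in W^{2,1}_{\mathrm{loc}}(\Omega)$, and
\begin{equation}\label{w21}
\|D^2u\|_{L^1(B_r(x_0))}\leq C_nr^{n-2}\osc_{B_{2r}(x_0)}u
\end{equation}
whenever $B_{2r}(x_0)\Subset\Omega$, with a dimensional constant $C_n$.
\end{theorem}

\begin{theorem}\label{thm-w2p}
If \eqref{hypothesis} holds and $f$ is continuous, then
$u\in W^{2,p}_{\mathrm{loc}}(\Omega)$ for all $1<p<\infty$, and
\begin{equation}\label{w2p}
r^{-n/p}\|D^2u\|_{L^p(B_r(x_0))}\leq C
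\end{equation}
whenever $B_{2r}(x_0)\Subset\Omega$. The constant is determined by
$n,p,\lambda,\Lambda$, the number $r^{-2}\osc_{B_{2r}(x_0)}u$, and the
modulus of continuity of $y\mapsto f(x_0+ry)$ on $B_2$.
\end{theorem}

They are the two extreme cases, $p$ close to $1$ and $\Lambda/\lambda$ close
to $1$, of a single statement.

\begin{theorem}\label{thm-pinched}
Assume \eqref{hypothesis}, and let $p>1$ satisfy
\begin{equation}\label{range}
(1-p^{-2})\Lambda<\lambda.
\end{equation}
Then $u\in W^{2,p}_{\mathrm{loc}}(\Omega)$, and \eqref{w2p} holds with $C$
determined by $n,p,\lambda,\Lambda$ and $r^{-2}\osc_{B_{2r}(x_0)}u$.
\end{theorem}

The range \eqref{range} is independent of the dimension. We do not claim
that it is optimal; for the sharp exponent in the plane see~\cite{LYYZ}.

For strictly convex solutions of the Monge--Amp\`ere equation,
Theorem~\ref{thm-w2p} corresponds to the work of
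Caffarelli~\cite{Caffarelli}, and Theorem~\ref{thm-w21} to that of
De Philippis and Figalli~\cite{DF}, improved to $W^{2,1+\varepsilon}$
in~\cite{DFS,Schmidt}.

For \eqref{equation} with $f=1$, the interior Hessian bound is due to
Warren and Yuan~\cite{WY} for $n=3$, to Shankar and Yuan~\cite{SY} for
$n=4$, and to Li and Wu~\cite{LW} in general. Chen, Zhou, and
Zhu~\cite{CZZ} treated H\"older densities by means of a Dirichlet problem
whose right-hand side depends on the Laplacian of the unknown. The proofs
in~\cite{L1} solve two problems of this kind, estimate their solutions by
the Pogorelov-type method of Chou and Wang~\cite{CW}, and localize
with~\cite{LW}. The same method gives $W^{2,1+\varepsilon}$ and then
$C^{1,\alpha}$ estimates for bounded densities~\cite{L2}.

The closest earlier work is Lyu's second proof~\cite{L3}, which extends to
the $k$-Hessian equation. There the $W^{2,1}$ theorem is obtained from an
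envelope of mollifications, a Lipschitz estimate for bounded densities,
and mixed Hessian measures. The $W^{2,p}$ theorem requires in addition
strict separation from the homogeneous solution, a weighted Hessian bound,
and an auxiliary Dirichlet problem.

Our proof has two steps, both about the increment $w=e^{s\Delta}u-u$ of a
suitably extended smooth solution. In Section~\ref{sec-heat} we prove an
inequality for the heat flow of admissible functions, modelled on the
one-dimensional Li--Yau inequality~\cite{LY}. With two explicit barriers it
gives $w\leq Cs^{(1+\alpha)/2}$. In Section~\ref{sec-w2p} we apply the
linearized operator to $\max_s(w-ts)$. At a maximizing time the Laplacian
of $e^{s\Delta}u$ equals $t$ exactly, and integration in $x$ and $t$ then
yields the $L^p$ estimate. The classical Dirichlet problem enters only to
approximate weak solutions by smooth ones.

Several ingredients have precedents. The dyadic envelope
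$\sup_j(u*\rho_{r_j}-Pr_j^2)$, integrated by parts against a cutoff, is used
for the $W^{2,1}$ theorem in~\cite[Section~2]{L3}; Legendre transforms in
the averaging radius go back to Kiselman~\cite{Kiselman}. Comparing the
Hessian with its maximal function is the strategy of~\cite{DF}. Identity
\eqref{identity} below, in an equivalent form, and the use of the
Alexandrov--Bakelman--Pucci estimate for the midpoint linearization appear
in~\cite{L1}. Maximum principles for averaging errors are used by Jin, Liu,
and Zhang~\cite{JLZ}, following Deng, Hu, Huang, Liu, Sheng, and Zhang, to
improve an error that is assumed small at one scale. What we add is
Lemma~\ref{lem-heat}, which makes such an assumption unnecessary, and the
computation in Section~\ref{sec-envelope}, which reaches every exponent
with the envelope alone.

\section{Interior estimates for the heat flow}\label{sec-heat}

\subsection{The cone}

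Put $N(A)=(\tr A)I-A$. The form $N(A):B$ is symmetric and bilinear, with
$N(A):A=2\sigma_2(A)$, and the rows of $N(D^2v)$ are divergence free for
every smooth $v$.

Let $A,B\in\Gamma_2$ have traces $a,b$. Since $|A|^2=a^2-2\sigma_2(A)$, the
largest eigenvalue of $A$ is at most $|A|<a$, and the others are at most
$a/\sqrt2$. Hence the eigenvalues $\nu_1\leq\dots\leq\nu_n$ of $N(A)$ obey
\begin{equation}\label{eigenvalues}
\nu_1\geq a-|A|\geq\frac{\sigma_2(A)}a,\qquad
\frac a4\leq\nu_i\leq2a\quad(i\geq2).
\end{equation}
Expanding the square gives
\begin{equation}\label{identity}
N(A):B=\frac ba\,\sigma_2(A)+\frac ab\,\sigma_2(B)
+\frac{ab}2\left|\frac Aa-\frac Bb\right|^2.
\end{equation}
If $Q$ is positive semidefinite, then
$\sigma_2(A+Q)=\sigma_2(A)+N(A):Q+\sigma_2(Q)\geq\sigma_2(A)$. Thus the
closed convex set
\[
\K=\{A\in\Gamma_2:\sigma_2(A)\geq1\}
=\bigl\{A:\tr A\geq\sqrt{|A|^2+2}\bigr\}
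\]
is stable under addition of positive semidefinite matrices.

\subsection{A differential inequality}

Let $v\in C^\infty(\R^n)$ coincide with a quadratic polynomial outside a
compact set, and suppose that $D^2v\in\K$ everywhere. With $\xi$ a standard
Gaussian vector in $\R^n$, the heat flow of $v$ is
\[
V(x,s)=\E\,v(x+\sqrt{2s}\,\xi),\qquad s\geq0.
\]
It is smooth up to $s=0$, and $D^2V\in\K$ by convexity. Write
\[
S=\Delta V=\partial_sV,\qquad \sigma=\sigma_2(D^2V),
\qquad\text{so that}\quad 1\leq\sigma\leq S^2.
\]
A positive solution of the heat equation on the line satisfies
$1+2s\,\partial_sS/S\geq0$. The next lemma says that this holds in $\R^n$ up
to an error controlled by $\sigma/S^2$, with a gain when $\sigma$ is bounded.

\begin{lemma}\label{lem-heat}
At every point of $\R^n\times(0,\infty)$,
\begin{equation}\label{heat}
1+\frac{2s\,\partial_sS}{S}\geq\frac1{2\sigma}
-C_n\left(\frac\sigma{S^2}\right)^{1/3}.
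\end{equation}
\end{lemma}

\begin{proof}
Fix $(x,s)$. As $\sigma\geq1$, we may assume $\partial_sS\leq0$ there.
Rotate so that $Y=D^2V(x,s)$ is diagonal and
$N(Y)=\operatorname{diag}(\nu_1,\dots,\nu_n)$ with
$\nu_1\leq\dots\leq\nu_n$. Set
\[
X=D^2v(x+\sqrt{2s}\,\xi),\qquad \tau=\tr X,\qquad R=X-\frac\tau S\,Y.
\]
Then $\E X=Y$, $\E\tau=S$, and $\tr R=0$. Taking the expectation of
\eqref{identity} for the pair $X,Y$, we find
\[
2\sigma=S\,\E\frac{\sigma_2(X)}\tau+\sigma+\frac S2\,\E\frac{|R|^2}\tau.
\]
Since $\sigma_2(X)\geq1$, it follows that
\begin{equation}\label{moments}
\E\frac1\tau\leq\frac\sigma S,\qquad
\E\frac{|R|^2}\tau\leq\frac{2\sigma}S.
\end{equation}
Differentiation of the heat kernel gives
$2s\,\partial_sS=\E[\tau(|\xi|^2-n)]$. Therefore
$\E[\tau|\xi|^2]\leq nS$ and
\begin{equation}\label{splitting}
S+2s\,\partial_sS=\E[\tau\xi_1^2]+\sum_{i\geq2}\E[\tau(\xi_i^2-1)].
\end{equation}
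By the Cauchy--Schwarz inequality and \eqref{moments}, the first term
satisfies
\begin{equation}\label{first}
\E[\tau\xi_1^2]\geq\frac{(\E|\xi_1|)^2}{\E[1/\tau]}
\geq\frac2\pi\,\frac S\sigma\geq\frac S{2\sigma}.
\end{equation}

Now fix $i\geq2$ and $0<\delta\leq1$, and let
$h(z)=\delta^{-1}\sin(\delta z)$. The rows of $N(X)$ are divergence free in
$\xi$, so Gaussian integration by parts gives
\[
\E\bigl[(N(X)\xi)_i\,h(\xi_i)\bigr]=\E\bigl[N(X)_{ii}\,h'(\xi_i)\bigr].
\]
Substituting $N(X)=(\tau/S)N(Y)-R$, we obtain
\[
\frac{\nu_i}S\,\E\bigl[\tau\bigl(\xi_ih(\xi_i)-h'(\xi_i)\bigr)\bigr]
=\E\bigl[(R\xi)_i\,h(\xi_i)-R_{ii}\,h'(\xi_i)\bigr].
\]
Because $|h|,|h'|\leq\delta^{-1}$, the absolute value of the right side is
at most
\[
\frac1\delta\left(\E\frac{|R|^2}\tau\right)^{1/2}
\bigl(\E[\tau(|\xi|+1)^2]\bigr)^{1/2}\leq\frac{C_n\sqrt\sigma}\delta.
\]
On the left, $\nu_i/S\geq1/4$ by \eqref{eigenvalues}, and
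$zh(z)-h'(z)\leq z^2-1+\delta^2z^2/2$. Hence
\[
\E[\tau(\xi_i^2-1)]\geq-\frac n2\,\delta^2S-\frac{C_n\sqrt\sigma}\delta.
\]
Take $\delta=(\sigma/S^2)^{1/6}$, and insert this bound and \eqref{first}
into \eqref{splitting}.
\end{proof}

\subsection{Decay of the increment}\label{sec-decay}

Until the end of Section~\ref{sec-envelope}, $u\in C^\infty(\overline B_5)$
is admissible and
\begin{equation}\label{smooth}
1\leq f=\sigma_2(D^2u)\leq\Lambda,\qquad 0\leq u\leq K
\quad\text{on }\overline B_5.
\end{equation}

We first extend $u|_{B_4}$ to $\R^n$ by a regularized maximum. Let
$q=(K+1)(|x|^2-17)$. Then $D^2q\in\K$, $u-q\geq1$ on $B_4$, and $u-q\leq-1$
where $18\leq|x|^2\leq25$. Fix a smooth convex function $\chi$ with
$\chi(z)=\max\{z,0\}$ for $|z|\geq1$. Define $v=q+\chi(u-q)$ in $B_5$ and
$v=q$ elsewhere. This function is smooth and equals $u$ on $B_4$. Moreover,
$D^2v\in\K$ everywhere, since in $B_5$
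\[
D^2v=\chi'D^2u+(1-\chi')D^2q+\chi''D(u-q)\otimes D(u-q).
\]
Let $V,S,\sigma$ be associated with $v$ as above, and put
\[
w(x,s)=V(x,s)-v(x).
\]
We have $w(x,0)=0$ and $\partial_sw=S>0$. The heat flow of $q$ is
$q+2n(K+1)s$, and $|v-q|\leq C(K)$. So there is $K_0=K_0(n,K)\geq1$ with
\begin{equation}\label{rough}
0\leq w\leq K_0\quad\text{on }\R^n\times[0,1].
\end{equation}

\begin{lemma}\label{lem-contact}
Let $\Phi$ be smooth near $(x,s)\in B_4\times(0,1)$, with
$D^2\Phi(x,s)=\kappa I$ and $\kappa\geq0$. If $w-\Phi$ has a local maximum at
$(x,s)$, then at this point $\partial_s\Phi=S$ and
\begin{equation}\label{contact}
1+\frac{2s\,\partial_s^2\Phi}{\partial_s\Phi}
\geq\frac1{2\Sigma}-C_n\left(\frac\Sigma{S^2}\right)^{1/3}
\quad\text{for every }\Sigma\geq\Lambda+(n-1)\kappa S.
\end{equation}
\end{lemma}

\begin{proof}
With $Y=D^2V(x,s)$, the conditions for a maximum read
\[
S=\partial_s\Phi,\qquad \partial_sS\leq\partial_s^2\Phi,\qquad
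Y-\kappa I\leq D^2u(x).
\]
By Lemma~\ref{lem-heat}, it is enough to show that
$\sigma\leq\Lambda+(n-1)\kappa S$. If this fails, then
\[
\sigma_2(Y-\theta I)\geq\sigma-(n-1)\theta S>\Lambda
\qquad(0\leq\theta\leq\kappa).
\]
The segment from $Y$ to $Y-\kappa I$ therefore stays in $\Gamma_2$, and
$f(x)\geq\sigma_2(Y-\kappa I)>\Lambda$, contrary to \eqref{smooth}.
\end{proof}

\begin{proposition}\label{prop-decay}
There are $\alpha\in(0,1)$ and $C$, depending only on $n,\Lambda,K$, such that
\begin{equation}\label{decay}
w(x,s)\leq Cs^{(1+\alpha)/2}\qquad(x\in B_2,\ 0\leq s\leq1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the exponent $1/2$.}
Let $\Psi(s)=s^{1/2}-s^{5/8}$. For $0<s\leq2^{-16}$,
\[
\tfrac14s^{-1/2}\leq\Psi'\leq\tfrac12s^{-1/2},\qquad
\Psi'+2s\Psi''=-\tfrac5{32}s^{-3/8}.
\]
Let $s_0\leq2^{-16}$ be a positive number to be fixed, and put
$A=K_0/\Psi(s_0)\geq K_0$. For $x_0\in B_3$, consider
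\[
\Phi(x,s)=A\bigl(\Psi(s)+|x-x_0|^2\bigr)
\quad\text{on }\overline B_1(x_0)\times[0,s_0].
\]
By \eqref{rough} and $w(\cdot,0)=0$, we have $w\leq\Phi$ on the whole
boundary of this cylinder. Suppose that $w-\Phi$ has an interior maximum.
There $\kappa=2A$ and $S\geq As^{-1/2}/4$, so
$\Sigma=\Lambda+(n-1)\kappa S$ satisfies
$\Sigma/S^2\leq(16\Lambda+8n)s^{1/2}$. Then \eqref{contact} gives
\[
-\tfrac5{16}s^{1/8}\geq-C(n,\Lambda)\,s^{1/6},
\]
which is impossible once $s_0=s_0(n,\Lambda)$ is small. Hence $w\leq\Phi$ in
the cylinder. Evaluating at $x=x_0$, and using \eqref{rough} for
$s\geq s_0$, we get
\begin{equation}\label{half}
w\leq A\sqrt s\quad\text{on }B_3\times[0,1].
\end{equation}

\emph{Step 2: a larger exponent.}
Set $\Sigma=\Lambda+3(n-1)A^2$ and $\alpha=1/(4\Sigma)$. With $C_n$ as in
\eqref{contact}, choose $s_1\in(0,1]$ so that
$C_n(4\Sigma s_1/A^2)^{1/3}<\alpha$. For $x_0\in B_2$, consider
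\[
\Phi(x,s)=A\sqrt s\,\bigl((s/s_1)^{\alpha/2}+|x-x_0|^2\bigr)
\quad\text{on }\overline B_1(x_0)\times[0,s_1].
\]
By \eqref{half}, $w\leq\Phi$ on the boundary of this cylinder. At an interior
maximum of $w-\Phi$ we would have $\kappa=2A\sqrt s$ and
\[
S=\partial_s\Phi=\frac A{2\sqrt s}
\bigl((1+\alpha)(s/s_1)^{\alpha/2}+|x-x_0|^2\bigr)
\in\left[\frac A{2\sqrt{s_1}},\frac{3A}{2\sqrt s}\right].
\]
In particular $\kappa S\leq3A^2$, so \eqref{contact} applies with our
$\Sigma$, and its right side exceeds $2\alpha-\alpha=\alpha$. Its left side
is at most $\alpha$, because
\[
\partial_s\Phi+2s\,\partial_s^2\Phi
=\alpha\,\frac A{2\sqrt s}(1+\alpha)(s/s_1)^{\alpha/2}
\leq\alpha\,\partial_s\Phi.
\]
This contradiction shows that $w\leq\Phi$. Thus
$w(x_0,s)\leq As_1^{-\alpha/2}s^{(1+\alpha)/2}$ for $s\leq s_1$. For
$s\geq s_1$ the same bound follows from \eqref{half}.
\end{proof}

\section{Interior \texorpdfstring{$W^{2,p}$}{W2,p} regularity}\label{sec-w2p}

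\subsection{The estimate for smooth solutions}\label{sec-envelope}

\begin{proposition}\label{prop-smooth}
Let $u$ be a smooth admissible function satisfying \eqref{smooth}, and let
$p>1$ with $(1-p^{-2})\Lambda<1$. Then
\[
\int_{B_1}|D^2u|^p\,dx\leq C(n,p,\Lambda,K).
\]
\end{proposition}

\begin{proof}
All constants $C$ depend only on $n,p,\Lambda,K$. Write $T=\Delta u$ and
$N=N(D^2u)$, and define $\varepsilon\in(0,1/2)$ by
$(1-p^{-2})\Lambda=1-2\varepsilon$. We have $T\geq1$, and testing $\Delta u$
against a cutoff gives $\int_{B_2}T\leq C$. For $x\in B_2$ and $t>0$, set
\[
M(x)=\sup_{0<s\leq1}\frac{w(x,s)}s,\qquad
w_t(x)=\max_{0\leq s\leq1}\bigl(w(x,s)-ts\bigr).
\]
Then $T\leq M\leq\sup_{\R^n}\Delta v<\infty$, $w_t\geq0$, and
$\{w_t>0\}=\{M>t\}$.

\emph{Step 1: an inequality for $w_t$.}
Let $t\geq K_0$. By \eqref{decay}, $w(x,s)>ts$ forces
$s^{(1-\alpha)/2}<C/t$. Consequently
\begin{equation}\label{height}
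w_t\leq Ct^{-(1+\alpha)/(1-\alpha)}\leq Ct^{-1-2\alpha}\quad\text{in }B_2.
\end{equation}
We claim that, as measures on $B_2$,
\begin{equation}\label{subsolution}
N:D^2w_t\geq\left(\frac{ft}T+\frac Tt-2f\right)\mathbf 1_{\{M>t\}}\,dx.
\end{equation}
The Hessians of the functions $w(\cdot,s)$ are bounded uniformly in $s$, so
$w_t$ is semiconvex. By Alexandrov's theorem~\cite[Sections~6.3--6.4]{EG},
$D^2w_t$ is a measure with positive semidefinite singular part, and at almost
every point $w_t$ has a second-order Taylor expansion whose Hessian $H$ is
the density of the absolutely continuous part. As $N$ is positive definite,
it suffices to bound $N:H$ at such a point $x$.

If $w_t(x)=0$, then $x$ is a minimum point and $H\geq0$. If $w_t(x)>0$, the
maximum defining $w_t(x)$ is attained at some $s\in(0,1)$, by \eqref{rough}.
The matrix $Y=D^2V(x,s)\in\K$ then has trace $\partial_sw(x,s)=t$. Since
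$w(\cdot,s)-ts$ touches $w_t$ from below at $x$, we have $H\geq Y-D^2u(x)$.
Identity \eqref{identity} now gives
\[
N:H\geq N:Y-2f\geq\frac{ft}T+\frac Tt-2f,
\]
which proves \eqref{subsolution}.

\emph{Step 2: integration in $x$.}
Fix $\eta\in C_c^\infty(B_2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_1$.
Let $\varphi=\eta^k$, where $k\geq3$ is an integer with $\alpha k\geq p$.
By \eqref{eigenvalues}, $|N:D^2\varphi|\leq CT\eta^{k-2}$. Hence
\eqref{height} and Young's inequality, with exponents $k/(k-2)$ and $k/2$,
give for $t\geq K_0$
\[
w_t\,N:D^2\varphi\leq C\,\frac Tt\,\eta^{k-2}t^{-2\alpha}\mathbf 1_{\{M>t\}}
\leq\frac Tt\bigl(\varepsilon\varphi+Ct^{-p}\bigr)\mathbf 1_{\{M>t\}}.
\]
Since $N$ is divergence free, the integral of $\varphi$ against the measure
$N:D^2w_t$ equals $\int w_t\,N:D^2\varphi\,dx$. It follows from
\eqref{subsolution} that
\[
J(t):=\int_{\{M>t\}}\varphi
\left(\frac{ft}T+(1-\varepsilon)\frac Tt-2f\right)dx\leq Ct^{-1-p}
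\qquad(t\geq K_0).
\]
For $0<t<K_0$, the bounds $T\geq1$ and $\int_{B_2}T\leq C$ give
$J(t)\leq C/t$. As $p>1$, we conclude that
$\int_0^\infty t^{p-1}J(t)\,dt\leq C$.

\emph{Step 3: integration in $t$.}
The functions $M,T,1/T$ are bounded, so Fubini's theorem applies. With
$z=M/T$ it gives
\[
\int_0^\infty t^{p-1}J(t)\,dt
=\int_{B_2}\varphi\,TM^{p-1}
\left[f\left(\frac{z^2}{p+1}-\frac{2z}p\right)
+\frac{1-\varepsilon}{p-1}\right]dx.
\]
The quadratic in $z$ has minimum $-(p+1)/p^2$. The square bracket is
therefore at least
\[
\frac{1-\varepsilon}{p-1}-\frac{\Lambda(p+1)}{p^2}
=\frac{1-\varepsilon-(1-p^{-2})\Lambda}{p-1}=\frac\varepsilon{p-1}.
\]
Thus $\int_{B_1}TM^{p-1}\leq C$, and $|D^2u|\leq T\leq M$ completes the proof.
\end{proof}

\subsection{Hessian measures}

To pass to weak solutions we use the following classical facts, in which
$D$ is a ball.
\begin{enumerate}
\item[(a)] For positive $g\in C^\infty(\overline D)$ and
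$\psi\in C^\infty(\partial D)$, the equation $\sigma_2(D^2U)=g$ has an
admissible solution $U\in C^\infty(\overline D)$ with boundary values
$\psi$~\cite[Theorem~3]{CNS}.
\item[(b)] A locally uniform limit of continuous $2$-convex functions is
$2$-convex, and the Hessian measures converge weakly~\cite{TW1,TW2}. Two
$2$-convex functions in $C^0(\overline D)$ with the same Hessian measure and
boundary values coincide~\cite[Theorem~3.1]{TW1}.
\item[(c)] If $U\in C^2(\overline D)$ and $a(x)$ is a positive definite
matrix field with $\det a\geq c>0$, then~\cite[Theorem~9.1]{GT}
\[
\sup_D|U|\leq\sup_{\partial D}|U|+C(n,c,D)\,\|a:D^2U\|_{L^n(D)}.
\]
\end{enumerate}

\begin{lemma}\label{lem-approx}
Let $u\in C^0(\overline D)$ be $2$-convex, with $\mu_2[u]=f\,dx$ and
$1\leq f\leq\Lambda$ almost everywhere in $D$. Then $u$ is a uniform limit on
$\overline D$ of admissible functions $u_j\in C^\infty(\overline D)$ with
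$1\leq\sigma_2(D^2u_j)\leq\Lambda$.
\end{lemma}

\begin{proof}
Take smooth $f_j\to f$ in $L^n(D)$ with $1\leq f_j\leq\Lambda$, and smooth
$\psi_j\to u$ uniformly on $\partial D$. Let $u_j$ be the corresponding
solutions from~(a). The matrix $a=N\bigl((D^2u_i+D^2u_j)/2\bigr)$ satisfies
\[
a:D^2(u_i-u_j)=f_i-f_j,
\]
and $\det a\geq4^{1-n}$ by \eqref{eigenvalues} and the convexity of $\K$.
By~(c), the sequence $u_j$ is Cauchy in $C^0(\overline D)$. By~(b), its limit
is $u$.
\end{proof}

\subsection{Proofs of the theorems}

Replacing $u$ by $r^{-2}u(x_0+r\,\cdot)$, we may assume in proving
\eqref{w2p} that $x_0=0$ and $r=1$. Let $y\in B_1$ and $0<\rho\leq1/5$, and
suppose that for some $m\in[\lambda,\Lambda]$ and $L\geq1$,
\begin{equation}\label{local-pinching}
m\leq f\leq Lm\quad\text{a.e.\ in }B_{5\rho}(y),\qquad (1-p^{-2})L<1.
\end{equation}
The function
\[
\widetilde u(x)=1+\frac{u(y+\rho x)-\inf_{B_2}u}{\rho^2\sqrt m}
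\]
has density in $[1,L]$ on $B_5$. For large $j$, its approximations from
Lemma~\ref{lem-approx} satisfy \eqref{smooth} with $L$ in place of $\Lambda$
and $K=2+\rho^{-2}\lambda^{-1/2}\osc_{B_2}u$. By
Proposition~\ref{prop-smooth} and interpolation they are bounded in
$W^{2,p}(B_1)$, so they converge weakly to $\widetilde u$ in that space. Hence
$u\in W^{2,p}(B_\rho(y))$ and
\begin{equation}\label{local-estimate}
\|D^2u\|_{L^p(B_\rho(y))}\leq C(n,p,L,K)\,\sqrt\Lambda\,\rho^{n/p}.
\end{equation}
The convex constraint $|D^2u|\leq\Delta u$ also passes to the weak limit.

\begin{proof}[Proof of Theorem~\ref{thm-pinched}]
Condition \eqref{local-pinching} holds for every $y\in B_1$ with $\rho=1/5$,
$m=\lambda$, and $L=\Lambda/\lambda$. Cover $B_1$ by finitely many balls
$B_\rho(y)$ and apply \eqref{local-estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-w21}]
Every $p>1$ close enough to $1$ satisfies \eqref{range}. Thus
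$u\in W^{2,p}_{\mathrm{loc}}(\Omega)\subset W^{2,1}_{\mathrm{loc}}(\Omega)$,
with $|D^2u|\leq\Delta u$ almost everywhere. Let
$0\leq\zeta\in C_c^\infty(B_{2r}(x_0))$ equal one on $B_r(x_0)$, with
$|\Delta\zeta|\leq C_nr^{-2}$. Then \eqref{w21} follows from
\[
\int_{B_r(x_0)}|D^2u|\,dx\leq\int\zeta\,\Delta u\,dx
=\int\bigl(u-u(x_0)\bigr)\Delta\zeta\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-w2p}]
Fix $p>1$, and let $\omega$ be the modulus of continuity of the rescaled
density on $B_2$. Choose $\rho\leq1/5$ with
$\omega(10\rho)\leq\lambda p^{-2}$. For every $y\in B_1$, condition
\eqref{local-pinching} holds with $m=\inf_{B_{5\rho}(y)}f$ and
$L=1+p^{-2}$, since $(1-p^{-2})L=1-p^{-4}$. Cover $B_1$ by at most
$C_n\rho^{-n}$ balls $B_\rho(y)$ and sum the $p$th powers of
\eqref{local-estimate}. This gives \eqref{w2p}, with a constant depending
only on $n,p,\lambda,\Lambda$, $\osc_{B_2}u$, and $\omega$.
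\end{proof}

\begin{thebibliography}{99}

\bibitem{Caffarelli}
L.~A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the
Monge--Amp\`ere equation}, Ann. of Math. (2) \textbf{131} (1990), 135--150.

\bibitem{CNS}
L.~Caffarelli, L.~Nirenberg, and J.~Spruck, \emph{The Dirichlet problem for
nonlinear second order elliptic equations, III: Functions of the eigenvalues
of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{CZZ}
R.~Chen, X.~Zhou, and R.~Zhu, \emph{Interior $C^{2,\alpha}$ regularity for
the quadratic Hessian equation}, arXiv:2608.29484.

\bibitem{CW}
K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian
equation}, Comm. Pure Appl. Math. \textbf{54} (2001), 1029--1064.

\bibitem{DF}
G.~De Philippis and A.~Figalli, \emph{$W^{2,1}$ regularity for solutions of
the Monge--Amp\`ere equation}, Invent. Math. \textbf{192} (2013), 55--69.

\bibitem{DFS}
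G.~De Philippis, A.~Figalli, and O.~Savin, \emph{A note on interior
$W^{2,1+\varepsilon}$ estimates for the Monge--Amp\`ere equation}, Math. Ann.
\textbf{357} (2013), 11--22.

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine properties of
functions}, CRC Press, 1992.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations
of second order}, 2nd ed., Springer, 1983.

\bibitem{JLZ}
X.~Jin, J.~Liu, and X.~Zhang, \emph{Interior regularity of real and complex
$k$-Hessian equations}, arXiv:2612.06142.

\bibitem{Kiselman}
C.~O. Kiselman, \emph{The partial Legendre transformation for
plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{LY}
P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger
operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{LW}
Z.~Li and K.~Wu, \emph{Interior Hessian estimates for the quadratic Hessian
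equation}, arXiv:2608.23233.

\bibitem{LYYZ}
X.~Lu, J.~Yan, B.~Yu, and Y.~Zhou, \emph{Sharp Hessian integrability for the
planar Monge--Amp\`ere equation}, arXiv:2610.21956.

\bibitem{L1}
Y.~Lyu, \emph{Interior $W^{2,p}$ regularity for the sigma-$2$ equation},
arXiv:2609.08297.

\bibitem{L2}
Y.~Lyu, \emph{$C^{1,\alpha}$ and $W^{2,1+\varepsilon}$ regularity for the
$2$-Hessian equation}, arXiv:2610.35839.

\bibitem{L3}
Y.~Lyu, \emph{Interior $W^{2,p}$ regularity for the $k$-Hessian equation},
arXiv:2611.25242.

\bibitem{Schmidt}
T.~Schmidt, \emph{$W^{2,1+\varepsilon}$ estimates for the Monge--Amp\`ere
equation}, Adv. Math. \textbf{240} (2013), 672--689.

\bibitem{SY}
R.~Shankar and Y.~Yuan, \emph{Hessian estimates for the sigma-$2$ equation in
dimension four}, Ann. of Math. (2) \textbf{201} (2025), 489--513.

\bibitem{TW1}
N.~S. Trudinger and X.-J. Wang, \emph{Hessian measures I}, Topol. Methods
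Nonlinear Anal. \textbf{10} (1997), 225--239.

\bibitem{TW2}
N.~S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. (2)
\textbf{150} (1999), 579--604.

\bibitem{WY}
M.~Warren and Y.~Yuan, \emph{Hessian estimates for the sigma-$2$ equation in
dimension $3$}, Comm. Pure Appl. Math. \textbf{62} (2009), 305--321.

\end{thebibliography}

\end{document}
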